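\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbf{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Eo}{\mathbf{E}_{\omega}(\mathcal{L})}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Positive cubature formulas by integration by parts]
{Positive cubature formulas on compact manifolds by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every sufficiently fine lattice on a compact
Riemannian manifold carries a cubature formula which is exact on band-limited
functions and has positive weights of the natural size. Heat kernel bounds and
the localization of spectral multipliers are replaced by one weighted Bernstein
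inequality, proved by integration by parts.
\end{abstract}

\maketitle

\section{Introduction}

A function on a sphere or on a more general manifold is often known only
through its values at scattered points. Cubature formulas with positive weights
turn such data into integrals and Fourier coefficients in a stable way. They
also underlie the construction of band-limited frames. See \cite{MNW},
\cite{FM10}, \cite{GP}, \cite{CKP} and the references given there.

Our purpose is to give an elementary proof of the main existence theorem for
such formulas, in the form stated by Pesenson and Geller
\cite[Theorem 5.3]{PG}.

Let $\M$ be a compact Riemannian manifold of dimension $n$ without boundary,
with distance $d$, open balls $B(x,s)$ and Riemannian measure $dx$. We take $\M$
connected, since components can be treated separately. Let $\cL$ be a second
order elliptic differential operator with smooth real coefficients which is
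self-adjoint and nonnegative in $L_2(\M)$. We do not require $\cL1=0$. For
$\omega>0$ the space $\Eo$ of \textit{band-limited functions} is spanned by the
eigenfunctions of $\cL$ with eigenvalues at most $\omega$. A finite set
$M_\rho=\{x_k\}$ is a \textit{$\rho$-lattice} if the balls $B(x_k,\rho/4)$ are
disjoint and the balls $B(x_k,\rho/2)$ cover $\M$. (The multiplicity condition
also imposed in \cite{PG} will not be needed.) The theorem provides positive
constants $a_0,c_1,c_2$ such that, for $\rho=a_0(1+\omega)^{-1/2}$, every
$\rho$-lattice admits weights with
\begin{equation}\label{goal}
\int_\M f\,dx=\sum_k\mu_kf(x_k)\quad\text{for all } f\in\Eo,
\qquad c_1\rho^n\le\mu_k\le c_2\rho^n .
\end{equation}

The argument given in \cite{PG} works in $L_2$ and relies on an estimate which
fails as stated (see Remark \ref{gap}). The complete proofs known to us follow
Mhaskar, Narcowich and Ward \cite{MNW}, who treated the sphere and obtained the
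weights by duality from a sampling inequality in $L_1$. The difficulty lies in
that inequality. On manifolds it was proved by Filbir and Mhaskar \cite{FM10},
\cite{FM11}, whose work is the closest to ours, along the following route:

1. take Gaussian bounds for the heat kernel of $\cL$ and for its gradient;

2. convert them into finite speed of propagation for the wave equation;

3. deduce, by Fourier analysis, off-diagonal decay for the kernels of smooth
functions of $\cL$ and for their gradients;

4. represent a band-limited function by such a kernel and estimate its
oscillation.

\noindent
An account of steps 1--3 is given in \cite{GG}. The cubature formulas of
\cite{CKP} and the $L_p$ Bernstein inequalities of \cite{IO} use heat kernel
bounds for complex time instead of the wave equation.

We dispense with steps 1--3 and estimate no kernel. In section 2 we prove a
Bernstein inequality in $L_2$ with a polynomially decaying weight, using
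\textit{only Green's formula and the Cauchy--Schwarz inequality}. In section 3 we
derive the $L_1$ sampling inequality from it, and in section 4 we obtain
\eqref{goal}. Besides basic facts about $\M$ and the spectrum of $\cL$, we quote
only the interior elliptic estimate and the Sobolev embedding in a Euclidean
ball, and the Hahn--Banach theorem. Section 5 is independent of the main proof.
It contains a short proof of the product theorem of \cite{PG}, and the resulting
discrete Fourier transform on homogeneous manifolds.

Several of the ideas are borrowed. The logarithmic convexity of the norms of
powers of a symmetric operator is classical; it is used in a similar way in
\cite{Lax}. Integration by parts against a Lipschitz weight is standard in the
theory of decay estimates \cite{Ag}. The passage from $L_2$ to $L_1$ in section 3
is the absorption argument used for Peetre's maximal function \cite{Pe}. The
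duality in section 4 is that of \cite{MNW}; see \cite{NSU} for a recent version
with the same bounds on the weights. What appears to be new is the proof of
Theorem \ref{Bern}, in which \textit{the weight changes with the number of
derivatives}.

\section{A weighted Bernstein inequality}

The eigenfunctions of $\cL$ can be chosen real, and we are looking for real
weights, so we consider only real-valued functions. We write $\|\cdot\|_p$ for
the norm in $L_p(\M)$ and $|U|$ for the volume of a set $U$. The letter $C$
denotes constants which depend only on $\M$ and $\cL$. Throughout,
\[
r=(1+\omega)^{-1/2},\qquad N=n+1,\qquad
w_y(x)=\left(1+\frac{d(x,y)}{r}\right)^{-N}.
\]

Let $A$ be the field of symmetric positive definite endomorphisms of $T\M$
given by the principal symbol of $\cL$, and let $V=\cL1$. Then
\[
\cL g=-\dv(A\nabla g)+Vg .
\]
Indeed, the two sides differ by a real vector field $X$ which is a symmetric
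operator, and $X^*=-X-\dv X$ forces $X=0$. Fix $c\ge1$ with $V+c\ge0$, and put
\[
P=\cL+c,\qquad \cD g=\bigl(A^{1/2}\nabla g,\ (V+c)^{1/2}g\bigr),\qquad
\kappa=\max_\M\|A\|^{1/2}.
\]
The eigenvalues of $P$ on $\Eo$ lie in $[1,c/r^2]$. For smooth $g,h$ and
Lipschitz $W$, Green's formula reads
$\int Wh\,Pg=\int W\,\cD h\cdot\cD g+\int h\langle A\nabla W,\nabla g\rangle$.
Hence
\begin{equation}\label{green}
\left|\int_\M Wh\,Pg-\int_\M W\,\cD h\cdot\cD g\right|
\le\kappa\int_\M|\nabla W|\,|h|\,|\cD g| .
\end{equation}

The numbers $\|P^{m/2}f\|_2$ form a logarithmically convex sequence, so no ratio
of consecutive terms exceeds the rate of growth at infinity. A weight disturbs
this convexity by an error proportional to its logarithmic gradient. We let the
weight flatten as $m$ grows, so that the errors have a finite sum.

\begin{thm}\label{Bern}
For every integer $j\ge0$ there is a constant $C_j=C_j(\M,\cL)$ such that
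\begin{equation}\label{bern}
\|w_yP^jf\|_2\le C_jr^{-2j}\|w_yf\|_2
\end{equation}
for all $\omega>0$, $y\in\M$ and $f\in\Eo$.
\end{thm}

\begin{proof}
Assume $f\ne0$, and let $F_1,F_2,F_3,\dots$ be the sequence
\[
|f|,\quad|\cD f|,\quad|Pf|,\quad|\cD Pf|,\quad|P^2f|,\quad\dots
\]
Since $\|F_m\|_2^2=\int fP^{m-1}f$, we have
\begin{equation}\label{growth}
0<\|F_m\|_2\le(\sqrt c/r)^{m-1}\|f\|_2 .
\end{equation}
Apply \eqref{green} with $g=h=P^if$ if $m=2i+2$, and with $g=P^if$, $h=Pg$ if
$m=2i+3$. In both cases we find, for $W\ge0$,
\begin{equation}\label{step}
\int_\M WF_m^2\le\int_\M WF_{m-1}F_{m+1}
+\kappa\int_\M|\nabla W|\,F_{m-1}F_m,\qquad m\ge2 .
\end{equation}

Now put $t=d(\cdot,y)/r$ and
\[
p_m=m(m^2+t),\qquad v_m=p_m^{-N},\qquad m\ge1 .
\]
Thus $1\ge w_y=v_1\ge v_2\ge\dots>0$. For $m\ge2$ the identity
\[
p_m^2-p_{m-1}p_{m+1}=(1+t)^2+3m^2(m^2-1)
\]
gives the first of the following inequalities, and $|\nabla t|\le1/r$ (almost
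everywhere) gives the second:
\[
v_m^2\le v_{m-1}v_{m+1},\qquad
|\nabla(v_m^2)|\le\frac{2Nv_m^2}{r(m^2+t)}\le\frac{2N}{rm^2}\,v_{m-1}v_m .
\]
Let $b_m=\|v_mF_m\|_2>0$. Take $W=v_m^2$ in \eqref{step}, use the
Cauchy--Schwarz inequality in both integrals on the right, and divide by
$b_{m-1}b_m$. The result is
\begin{equation}\label{ratio}
\frac{b_m}{b_{m-1}}\le\frac{b_{m+1}}{b_m}+\frac{2N\kappa}{rm^2},\qquad m\ge2 .
\end{equation}
By \eqref{growth} and $b_l\le\|F_l\|_2$ we have
$\liminf_{l\to\infty}b_{l+1}/b_l\le\sqrt c/r$. Since $\sum_{m\ge2}m^{-2}<1$,
iteration of \eqref{ratio} yields
\[
\frac{b_m}{b_{m-1}}\le\frac{\sqrt c+2N\kappa}{r}\qquad\text{for every } m\ge2 .
\]
Hence $b_{2j+1}\le(\sqrt c+2N\kappa)^{2j}r^{-2j}b_1$. This proves \eqref{bern},
because $b_1=\|w_yf\|_2$, $F_{2j+1}=|P^jf|$ and $w_y\le m^{3N}v_m$.
\end{proof}

\section{A Plancherel-Polya-type inequality in $L_1$}

By compactness there are $\alpha,\beta>0$ such that, for all $x\in\M$,
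\begin{equation}\label{vol}
|B(x,s)|\ge\alpha s^n\quad(0<s\le1),\qquad |B(x,s)|\le\beta s^n\quad(s>0).
\end{equation}
In particular,
\begin{equation}\label{intw}
\int_\M w_y(x)\,dy=N\int_0^\infty\frac{|B(x,sr)|}{(1+s)^{n+2}}\,ds\le Cr^n .
\end{equation}

We recall the interior estimate for elliptic operators (\cite[\S6.3.1]{Ev},
\cite[\S8.3]{GT}). Let $U'\Subset U$ be balls in $\mathbb R^n$, let $Q$ be a
uniformly elliptic second order operator with smooth coefficients on
$\overline U$, and let $s\ge0$ be an integer. Then for smooth $u$
\begin{equation}\label{interior}
\|u\|_{H^{s+2}(U')}\le K\bigl(\|Qu\|_{H^s(U)}+\|u\|_{L_2(U)}\bigr),
\end{equation}
where $K$ depends only on $s$, $U$, $U'$, the ellipticity constant, and bounds
for finitely many derivatives of the coefficients. The next lemma is its usual
rescaled form.

\begin{lem}\label{local}
For all $g\in C^\infty(\M)$, $y\in\M$ and $0<r\le1$,
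\[
|g(y)|+r|\nabla g(y)|\le Cr^{-n/2}\sum_{j=0}^nr^{2j}\|P^jg\|_{L_2(B(y,r))} .
\]
\end{lem}

\begin{proof}
Fix $\varepsilon\in(0,1]$ smaller than half the injectivity radius. Put
$u(\xi)=g(\exp_y(\varepsilon r\xi))$ for $\xi$ in the unit ball $U$ of
$T_y\M\cong\mathbb R^n$. In the variable $\xi$ the operator $(\varepsilon r)^2P$
becomes an operator $Q$ whose ellipticity and coefficients, with all their
derivatives, are controlled uniformly in $y$ and $r$. Since $2n>n/2+1$, the
Sobolev embedding $H^{2n}\subset C^1$ and $n$ applications of \eqref{interior} on
concentric balls give
\[
|u(0)|+|\nabla u(0)|\le C\|u\|_{H^{2n}(\frac12U)}
\le C\sum_{j=0}^n\|Q^ju\|_{L_2(U)} .
\]
Returning to the variable on $\M$ proves the lemma.
\end{proof}

\begin{defn}
A \textit{$\rho$-partition} with nodes $\{x_k\}$ is a decomposition of $\M$ into
finitely many disjoint measurable sets $\cM_k\subset B(x_k,\rho)$.
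\end{defn}

\begin{thm}\label{PP}
There is a constant $C_0=C_0(\M,\cL)\ge1$ such that for all $\omega>0$ and
$0<\rho\le r$, every $\rho$-partition and every $f\in\Eo$,
\begin{equation}\label{pp}
\sum_k\int_{\cM_k}|f(y)-f(x_k)|\,dy\le C_0\,\frac\rho r\,\|f\|_1 .
\end{equation}
\end{thm}

\begin{proof}
Assume $f\ne0$ and put $S(y)=r^{-n/2}\|w_yf\|_2>0$. Since $w_x\ge2^{-N}$ on
$B(x,r)$, Lemma \ref{local} and Theorem \ref{Bern} give
$|f(x)|+r|\nabla f(x)|\le CS(x)$. By the triangle inequality
$w_y(x)w_x(z)\le w_y(z)$ for all $z$, so that $w_y(x)S(x)\le S(y)$. Therefore
\begin{equation}\label{point}
w_y(x)\bigl(|f(x)|+r|\nabla f(x)|\bigr)\le CS(y),\qquad x,y\in\M .
\end{equation}

We use \eqref{point} twice. First,
\[
S(y)^2=r^{-n}\int_\M(w_y|f|)^2\,dx\le CS(y)\,r^{-n}\int_\M w_y|f|\,dx .
\]
Dividing by $S(y)$ and integrating in $y$ with the help of \eqref{intw}, we get
\begin{equation}\label{intS}
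\int_\M S(y)\,dy\le C\|f\|_1 .
\end{equation}
Second, $|\nabla f|\le CS(y)/r$ on $B(y,r)$. If $y\in\cM_k$, a shortest geodesic
from $y$ to $x_k$ lies in this ball and has length less than $\rho$. Hence
$|f(y)-f(x_k)|\le C(\rho/r)S(y)$. Integrating in $y$ and using \eqref{intS}, we
obtain \eqref{pp}.
\end{proof}

\section{Positive cubature formulas}

Set $a_0=1/(3C_0)$. We first treat arbitrary nodes, which need not be separated.

\begin{thm}\label{general}
Let $\omega>0$ and $0<\rho\le a_0(1+\omega)^{-1/2}$. For every $\rho$-partition
$\{\cM_k\}$ with nodes $\{x_k\}$ there are weights
$\frac12|\cM_k|\le\mu_k\le\frac32|\cM_k|$ such that
\[
\int_\M f\,dx=\sum_k\mu_kf(x_k)\qquad\text{for all } f\in\Eo .
\]
\end{thm}

\begin{proof}
Let $R(f)$ be the left side of \eqref{pp}. By Theorem \ref{PP},
\[
3R(f)\le\|f\|_1\le R(f)+\sum_k|\cM_k|\,|f(x_k)| .
\]
Consequently
\[
\left|\int_\M f\,dx-\sum_k|\cM_k|f(x_k)\right|\le R(f)
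\le\frac12\sum_k|\cM_k|\,|f(x_k)| .
\]
Thus $\int f-\sum_k|\cM_k|f(x_k)$ is a well-defined linear functional of the
vector $(f(x_k))_k$, $f\in\Eo$, dominated by the seminorm
$z\mapsto\frac12\sum_k|\cM_k||z_k|$. By the Hahn--Banach theorem it extends to a
functional $z\mapsto\sum_k\theta_kz_k$ on all vectors, with the same bound.
Testing on coordinate vectors gives $|\theta_k|\le\frac12|\cM_k|$, and we take
$\mu_k=|\cM_k|+\theta_k$.
\end{proof}

The theorem of \cite{PG} follows at once.

\begin{thm}\label{main}
There are constants $a_0,c_1,c_2>0$, depending only on $\M$ and $\cL$, with the
following property. If $\omega>0$ and $0<\rho\le a_0(1+\omega)^{-1/2}$, then for
every $\rho$-lattice $M_\rho=\{x_k\}$ there are weights $\mu_k$ such that
\[
\int_\M f\,dx=\sum_k\mu_kf(x_k)\quad\text{for all } f\in\Eo,
\qquad c_1\rho^n\le\mu_k\le c_2\rho^n .
\]
\end{thm}

\begin{proof}
Let $\cM_k$ consist of the points whose nearest node is $x_k$, ties being
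assigned to the smallest index. By the definition of a lattice,
$B(x_k,\rho/4)\subset\cM_k\subset B(x_k,\rho/2)$. So the sets $\cM_k$ form a
$\rho$-partition, and $\alpha(\rho/4)^n\le|\cM_k|\le\beta(\rho/2)^n$ by
\eqref{vol}. Now apply Theorem \ref{general}.
\end{proof}

The same volume bounds show that for $\rho=a_0(1+\omega)^{-1/2}$ the number of
nodes is comparable to $(1+\omega)^{n/2}$. By Weyl's law this is the order of
$\dim\Eo$ for large $\omega$.

\begin{rem}\label{gap}
The proof in \cite{PG} starts from Theorem 5.2 of that paper, which bounds the
error of the rule $\sum_k|\cM_k|f(x_k)$, for smooth $f$, by
\[
C(K)\sum_{j=1}^K\rho^{n/2+j}\|(I+\cL)^{j/2}f\|_2 .
\]
On the circle, take $\cL=-d^2/dx^2$, the nodes $2\pi k/J$, $\rho=3\pi/J$ and
$f(x)=\cos Jx$. The error equals $2\pi$, while the bound is $O(J^{-1/2})$. So the
factor $\rho^{n/2}$ has to be removed. The projection argument of \cite{PG} then
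bounds the Euclidean norm of the correction $(\theta_k)$ only by
$C\rho^{n/2}\cdot\rho\sqrt{1+\omega}$, which does not keep weights of size
$\rho^n$ positive. This is why we work in $L_1$.
\end{rem}

\section{Products of band-limited functions on homogeneous manifolds}

Suppose that a compact Lie group $G$ acts transitively on $\M$ by isometries.
Choose a basis of its Lie algebra which is orthonormal for an
$\mathrm{Ad}(G)$-invariant inner product, and let $D_1,\dots,D_{\dim G}$ be the
corresponding vector fields on $\M$. They are skew-symmetric in $L_2(\M)$ and
commute with the Casimir operator $\cL=-\sum_jD_j^2$, which is elliptic.

The next theorem appears in \cite[Theorem 7.1]{PG} and \cite{GP} with
$4\omega\dim G$ in place of $4\omega$. Its proof is the familiar triangle
inequality for the Casimir operator of a tensor product, for which we claim no
novelty.

\begin{thm}\label{product}
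If $f,g\in\Eo$, then $fg\in\mathbf E_{4\omega}(\cL)$.
\end{thm}

\begin{proof}
The finite-dimensional space $E=\Eo$ is invariant under each $D_j$. On
$E\otimes E$ consider the skew-symmetric operators
$T_j=D_j\otimes I+I\otimes D_j$ and the symmetric operator $T=-\sum_jT_j^2$. For
$F\in E\otimes E$,
\[
\langle TF,F\rangle=\sum_j\|T_jF\|^2
\le2\bigl\langle(\cL\otimes I+I\otimes\cL)F,F\bigr\rangle\le4\omega\|F\|^2 .
\]
So $E\otimes E$ is spanned by eigenvectors of $T$ with eigenvalues at most
$4\omega$. By the Leibniz rule, the linear map $\Pi(f\otimes g)=fg$ satisfies
$\Pi T_j=D_j\Pi$, and hence $\Pi T=\cL\Pi$. It therefore sends each of these
eigenvectors into $\mathbf E_{4\omega}(\cL)$.
\end{proof}

The function $\cos^2Jx$ on the circle shows that the factor $4$ cannot be
lowered. Finally, let $\rho=a_0(1+4\omega)^{-1/2}$, and let $\mu_k$ be the
weights which Theorem \ref{main} assigns to a $\rho$-lattice for the bandwidth
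$4\omega$. For every $f\in\Eo$ and every eigenfunction $u_j\in\Eo$, Theorem
\ref{product} gives the \textit{exact} discrete Fourier transform
\[
\int_\M fu_j\,dx=\sum_k\mu_kf(x_k)u_j(x_k).
\]

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \textit{Lectures on exponential decay of solutions of
second-order elliptic equations}, Princeton University Press, 1982.

\bibitem{CKP} T. Coulhon, G. Kerkyacharian, P. Petrushev, \textit{Heat kernel
generated frames in the setting of Dirichlet spaces}, J. Fourier Anal. Appl. 18
(2012), 995--1066.

\bibitem{Ev} L. C. Evans, \textit{Partial differential equations}, 2nd ed.,
Amer. Math. Soc., 2010.

\bibitem{FM10} F. Filbir, H. N. Mhaskar, \textit{A quadrature formula for
diffusion polynomials corresponding to a generalized heat kernel}, J. Fourier
Anal. Appl. 16 (2010), 629--657.

\bibitem{FM11} F. Filbir, H. N. Mhaskar, \textit{Marcinkiewicz--Zygmund measures
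on manifolds}, J. Complexity 27 (2011), 568--596.

\bibitem{GG} B. Gariboldi, G. Gigante, \textit{Optimal asymptotic bounds for
designs on manifolds}, Anal. PDE 14 (2021), 1701--1724.

\bibitem{GP} D. Geller, I. Z. Pesenson, \textit{Band-limited localized Parseval
frames and Besov spaces on compact homogeneous manifolds}, J. Geom. Anal. 21
(2011), 334--371.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \textit{Elliptic partial differential
equations of second order}, 2nd ed., Springer, 1983.

\bibitem{IO} R. Imekraz, E. M. Ouhabaz, \textit{Bernstein inequalities via the
heat semigroup}, Math. Ann. 382 (2022), 783--819.

\bibitem{Lax} P. D. Lax, \textit{Symmetrizable linear transformations}, Comm.
Pure Appl. Math. 7 (1954), 633--647.

\bibitem{MNW} H. N. Mhaskar, F. J. Narcowich, J. D. Ward, \textit{Spherical
Marcinkiewicz--Zygmund inequalities and positive quadrature}, Math. Comp. 70
(2001), 1113--1130.

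\bibitem{NSU} S. Neumayer, M. Sch\"afer, T. Ullrich, \textit{Random nodes with
positive weights: Richter--Tchakaloff rules and optimal positive quadrature},
arXiv:2610.32699.

\bibitem{Pe} J. Peetre, \textit{On spaces of Triebel--Lizorkin type}, Ark. Mat.
13 (1975), 123--130.

\bibitem{PG} I. Z. Pesenson, D. Geller, \textit{Cubature formulas and discrete
Fourier transform on compact manifolds}, arXiv:1111.5900.

\end{thebibliography}

\end{document}
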